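\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmEHK}{Theorem (Edeko--Haase--Kreidler)}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sS}{\mathscr S}
\newcommand{\M}{\mathsf M}
\newcommand{\ds}{\mathrm{ds}}
\newcommand{\wm}{\mathrm{wm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ocl}{ocl}
\DeclareMathOperator{\supp}{supp}
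\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\WAP}{WAP}

\title[A Decomposition Theorem on Kaplansky--Banach Modules]{A Jacobs--de Leeuw--Glicksberg Decomposition for Covariant Semigroup Representations on Kaplansky--Banach Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D03, 37A15; Secondary 46H25, 43A60.}

\begin{document}

\begin{abstract}
Edeko, Haase and Kreidler decomposed covariant unitary group representations on Kaplansky--Hilbert modules into a discrete spectrum part and a weakly mixing part. We extend this decomposition to weakly almost periodic semigroup representations on Kaplansky--Banach modules over a recurrent base, and give a necessary and sufficient condition for it to hold. The condition is satisfied by all groups, by all commutative or amenable semigroups, and by arbitrary contraction semigroups on Kaplansky--Hilbert modules.

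Over measure-preserving bases, the relative theorem holds for exactly those semigroups for which the classical theorem holds. Over general recurrent bases this is false.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a semigroup of operators on a Banach space whose orbits are relatively weakly compact. The theory of Jacobs \cite{Ja} and de Leeuw--Glicksberg \cite{dLG} decides when the space is the direct sum of a part generated by finite-dimensional unitary subrepresentations and a part on which every orbit has $0$ in its weak closure. This happens precisely when the weak operator closure of the semigroup has a single minimal idempotent.

In the Furstenberg--Zimmer theory one needs such a splitting \emph{relative to a base system}. The scalars are then replaced by a Stone algebra $\A$, such as $\mathrm L^\infty(\mathrm Y)$, which carries a dynamics $S$ of its own. The abstract form of the relative splitting is the main result of \cite{EHK} (Theorems A and 6.9 there).

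\begin{thmEHK}
Let $T$ be an $S$-covariant unitary representation of a group on a Kaplansky--Hilbert module $E$, and let $E_\ds$ be the order-closure of the union of the finitely generated invariant submodules. Then $E_\ds$ contains the range of every intertwining Hilbert--Schmidt homomorphism, and
\[ E_\ds^\perp=\{x\mid x\otimes\overline x\perp\fix(T\otimes\overline T)\}. \]
Moreover, $\fix(T\otimes\overline T)$ is generated, as an order-closed $\fix(S)$-module, by the elements $\sum_{j=1}^n e_j\otimes\overline{e_j}$, where $e_1,\dots,e_n$ is a suborthonormal basis of an invariant submodule.
\end{thmEHK}

The proof is spectral-theoretic and needs the inner product, the unitarity and the group. In the notes to their Part II, the authors anticipate a Jacobs--de Leeuw--Glicksberg theory for semigroups on Kaplansky--Hilbert modules and leave it to future work. Here we develop such a theory, on Banach modules.

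\medskip
Throughout, $G$ is a monoid, $S\colon G\to\Aut(\A)$ is a unital homomorphism, and $E$ is a Kaplansky--Banach module over $\A$ with dual module $E^*$. A \textbf{covariant representation} over $S$ is a unital homomorphism $T\colon G\to\mathscr L(E)$ with
\[ T_t(fx)=S_tf\cdot T_tx\quad(f\in\A,\ x\in E)\qquad\text{and}\qquad \sup\nolimits_t\|T_t\|<\infty. \]
It is \textbf{weakly almost periodic} if its orbits are weakly precompact in the sense of Section \ref{s.limits}. For $\A=\C$ this is the usual notion. It is automatic if $E=E^{**}$, and so in particular on Kaplansky--Hilbert modules.

The base $S$ is \textbf{recurrent} if every idempotent $w\in\A$ with $S_tw\le w$ for all $t$ satisfies $S_tw=w$ for all $t$. This is automatic for groups. It is also automatic if $S$ is \textbf{measure-preserving}, meaning that $\A=\mathrm L^\infty(\mathrm Y)$ for a probability space $\mathrm Y$ and each $S_t$ preserves the integral.

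We call $T$ \textbf{uniformly invertible} on a submodule $M$ if $T_tM=M$ and $|T_tx|\ge c\,S_t|x|$ for some $c>0$ and all $t\in G$, $x\in M$. For groups this just says that $M$ is invariant. For finite $\Phi\subseteq E^*$ put $\rho_\Phi(x):=\sum_{\phi\in\Phi}|\pr x\phi|$. Define
\begin{align*}
E_\ds&:=\ocl\sum\{M\mid M\text{ a finitely generated submodule on which $T$ is uniformly invertible}\},\\
E_\wm&:=\{x\mid\text{there are no idempotent $p\ne0$ and finite $\Phi$ with }\rho_\Phi(T_tx)\ge p\cdot S_tp\text{ for all }t\}.
\end{align*}
Thus $x\in E_\wm$ if its orbit comes weakly close to $0$ along the returns to every part of the base. We say that $T$ \textbf{splits} if $E_\wm$ is an order-closed invariant submodule and $E=E_\ds\oplus E_\wm$.

A monoid is \textbf{reversible} if $sG\cap tG$ and $Gs\cap Gt$ are nonempty for all $s,t$. Groups, commutative monoids and amenable monoids are reversible. A module is \textbf{strictly convex} if $|x|=|y|=\frac12|x+y|$ implies $x=y$. Invariant means are always understood to be two-sided invariant.

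\begin{thmA}
Let $T$ be a weakly almost periodic covariant representation over a recurrent base. Then $T$ splits if and only if its local enveloping semigroup $\sS$ has exactly one minimal idempotent $P$. In that case $E_\ds=\ran P$ and $E_\wm=\ker P$. The condition holds in each of the following cases.
\begin{enumerate}
\item[(i)] $G$ is reversible, for example an arbitrary group.
\item[(ii)] All $T_t$ are contractions and both $E$ and $E^*$ are strictly convex, for example $E$ is a Kaplansky--Hilbert module.
\item[(iii)] $S$ is measure-preserving and $\WAP(G)$ has an invariant mean.
\end{enumerate}
\end{thmA}

The semigroup $\sS$ is defined in Section \ref{s.env}. For unitary representations $P$ is orthogonal, so $E_\wm=E_\ds^\perp$ and we obtain the decomposition of \cite{EHK}. The description of $\fix(T\otimes\overline T)$ extends as well (Corollary \ref{c.KH}). Case (iii) is part of a more precise result.

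\begin{thmB}
For a monoid $G$ the following assertions are equivalent.
\begin{enumerate}
\item[(1)] All weakly almost periodic covariant representations of $G$ over measure-preserving bases split.
\item[(2)] All weakly almost periodic representations of $G$ on Banach spaces split.
\item[(3)] $\WAP(G)$ has an invariant mean $\M$.
\end{enumerate}
In this case, for $T$ as in {\rm(1)}, the functions $g_{x,\phi}(t):=\int|\pr{T_tx}\phi|$ belong to $\WAP(G)$, and
\[ x\in E_\wm\iff \M g_{x,\phi}=0\text{ for all }\phi\in E^*\iff\inf_{t\in G}\max_{\phi\in\Phi}g_{x,\phi}(t)=0\text{ for all finite }\Phi\subseteq E^*. \]
\end{thmB}

Section \ref{s.ex} tests the hypotheses. Every non-recurrent base carries a representation that does not split. Weak almost periodicity and the invertibility of the $S_t$ cannot be dropped, and in (iii) ``measure-preserving'' cannot be weakened to ``recurrent''.

\subsection*{Key Concepts}
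The operators $T_t$ are not $\A$-linear, so one cannot simply interpret the classical theorem in a Boolean-valued model. Instead we take weak limits of the $T_t$ along which $S_t$ tends to the identity. These limits are $\A$-linear, and they form the semigroup $\sS$.

Two difficulties arise. First, $\sS$ need not inherit properties such as commutativity from $G$. Second, a submodule invariant under $\sS$ need not be invariant under $T$. We overcome both by studying minimal weakly compact $T$-invariant sets. For reversible $G$ a fragmentation argument shows that these are totally bounded. An invariant mean on such a set then yields a unitary representation, to which we apply the theorem of \cite{EHK}. That theorem is therefore an ingredient of our proof.

\subsection*{Related Approaches}
Other general forms of the relative decomposition concern measure-preserving actions \cite{Jam}, tracial von Neumann algebras \cite{JS}, and unitary representations of probability-preserving groupoids \cite{GL}. All of them deal with unitary dynamics on Hilbert spaces or modules. For the present state of the non-relative theory see \cite{BFK}.

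Haase and Kreidler \cite{HK} characterize extensions with discrete spectrum by totally order-bounded orbits. Their proof uses the ambient $\mathrm L^2$-space, and they leave open whether this can be avoided. Corollary \ref{c.group} gives such a characterization entirely within module theory.

\subsection*{Notation and Terminology}
We follow \cite[Part I]{EHK}. A Kaplansky--Banach (KB) module is an order-complete lattice-normed module over $\A$, and KH stands for Kaplansky--Hilbert. The idempotents of $\A$ form the complete Boolean algebra $\B$. For real $f,g$ we write $[f<g]:=\supp(g-f)^+\in\B$. A relation holds \textbf{on} $p\in\B$ if it holds after multiplication by $p$.

Every family in $\B$ with supremum $\one$ dominates a partition of unity $(q_i)$, where zero members are allowed. A bounded family $(x_i)$ in $E$ has a \textbf{mixing} $\sum_iq_ix_i$, which equals $x_i$ on $q_i$. If $\inf_ig_i\le f$ in $\A$ and $\eps>0$, there is a partition with $g_i\le f+\eps$ on $q_i$. We refer to the use of these facts as choosing an element \emph{by mixing}.

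For a submodule $Z$ let $\dist(x,Z):=\inf_{z\in Z}|x-z|$. It vanishes exactly for $x\in\ocl Z$. The Hahn--Banach--Kantorovich theorem \cite{Ku}, applied to this seminorm and complexified, gives:
\begin{quote}
(HB)\quad For $x\in E$ there is $\phi\in E^*$ with $|\phi|\le\one$, $\phi|_Z=0$ and $\pr x\phi=\dist(x,Z)$.
\end{quote}
(A linear map dominated by $|\cdot|$ commutes with idempotents, so it is $\A$-linear.) In particular $E\subseteq E^{**}$ isometrically.

\part{Weak Compactness in Kaplansky--Banach Modules}

This part contains the tools that do not depend on $T$. We shall need them on $E$ and on $E^*$, so $(X,X')$ denotes either $(E,E^*)$ or $(E^*,E)$.

\section{Limits and Weakly Compact Sets}\label{s.limits}

\subsection{Means and Limits}
A \textbf{mean} on a set $I$ is a positive unital $\A$-linear map $\mu\colon\ell^\infty(I;\A)\to\A$. We write $\mu_i(f_i)$ for its value at $(f_i)_i$. A \textbf{limit} is a multiplicative mean. It is a $*$-homomorphism, so it commutes with moduli and finite lattice operations. For $\A=\C$, limits are ultrafilter limits. We use four constructions.
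\begin{itemize}
\item A partition of unity $(q_i)_{i\in I}$ defines the limit $F\mapsto\sum_iq_iF(i)$.
\item If $n$ is a limit on $J$ and the $m^j$ are limits on $I$, then $F\mapsto n_j(m^j(F))$ is a limit on $I$, the \textbf{iterated} limit.
\item If $m$ is a limit and $\sigma\in\Aut(\A)$, then $m^\sigma(F):=\sigma m(\sigma^{-1}F)$ is a limit.
\item Every directed set carries a \textbf{cofinal} limit, that is, one which annihilates the eventually vanishing families.
\end{itemize}
For the last item, write $\A=\mathrm C(\Omega)$ and let $\mathrm C(\Delta)$ be the quotient of $\ell^\infty(I;\A)$ by the closure of the ideal of these families. The constants embed $\A$ into $\mathrm C(\Delta)$, which gives a continuous surjection $\Delta\to\Omega$. By Gleason's theorem \cite{Gl}, a continuous surjection from a compact space onto a Stonean space has a continuous section. This section defines the limit.

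\subsection{Weakly Compact Sets}
For a bounded family $(x_i)$ in $X$ and a limit $m$ we write $x=\lim_mx_i$ if $x\in X$ and
\[ \pr x\phi=m_i\pr{x_i}\phi\qquad(\phi\in X'). \]
Then $x$ is unique and $|x|\le m_i|x_i|$. A set $C\subseteq X$ is called
\begin{itemize}
\item \textbf{w-closed} if it contains every existing limit of a bounded family in $C$;
\item \textbf{weakly precompact} if it is bounded and all limits of families in $C$ exist;
\item \textbf{w-compact} if it has both properties.
\end{itemize}
W-closed sets are stable under mixing. In $E^*$ all limits of bounded families exist, so bounded sets are weakly precompact. The same holds in $E$ if $E=E^{**}$. A bounded function $h\colon C\to\A$ on a w-compact set is \textbf{w-continuous} if $h(\lim_mx_i)=m_ih(x_i)$ always holds. For sets of maps into $X$ or $\A$, limits are taken pointwise.

A $\sigma$-homomorphism is a bounded linear map $B$ with $B(fx)=\sigma f\cdot Bx$. An \textbf{adjoint} of $B$ is a map $B^*$ on $X'$ with $\pr{Bx}\phi=\sigma\pr x{B^*\phi}$. It always exists if $X=E$, and then $B$ is the adjoint of $B^*$.

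\begin{lemma}\label{l.basic}\mbox{}
\begin{enumerate}
\item[(i)] The set of all limits of families in a weakly precompact set is w-compact. We call it the w-closure.
\item[(ii)] A downward directed family of nonempty w-compact sets has nonempty intersection.
\item[(iii)] Order-closed submodules of $E$ are w-closed.
\item[(iv)] If the $\sigma$-homomorphism $B$ has an adjoint, then $B\lim_mx_i=\lim_{m^\sigma}Bx_i$. Hence $B$ maps w-compact sets onto w-compact sets, and preimages of w-closed sets are w-closed.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) use iterated limits. For (ii) pick a point in each set and take a cofinal limit. Assertion (iii) follows from (HB), and (iv) from the definition of the adjoint.
\end{proof}

Let $L\subseteq X'$ be nonempty and w-compact, and put $|x|_L:=\sup_{\phi\in L}|\pr x\phi|$. A finite set $F\subseteq X$ is an \textbf{$\eps$-net for $K$ on $q\in\B$} if $\min_{z\in F}|y-z|_L\le\eps$ on $q$ for all $y\in K$. A bounded set $K$ is \textbf{$L$-totally bounded} if, for each $\eps>0$, the idempotents on which it has an $\eps$-net have supremum $\one$. When $L$ is the unit ball of $E^*$ we omit $L$. This is the total order-boundedness of \cite{HK}.

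\begin{lemma}\label{l.strong}
If $K$ is $L$-totally bounded, $y_i\in K$ and $y=\lim_my_i$, then $m_i|y_i-y|_L=0$.
\end{lemma}

\begin{proof}
Let $F$ be an $\eps$-net on $q$. For $z\in F$ choose by mixing $\phi_z\in L$ with $|\pr{z-y}{\phi_z}|\ge|z-y|_L-\eps$. On $q$ we then have $|y_i-y|_L\le\max_{z\in F}|\pr{y_i-y}{\phi_z}|+3\eps$. Now apply $m$.
\end{proof}

\section{Fragmentation, Means and Fixed Points}

In the next three statements, $K\subseteq X$ and $L\subseteq X'$ are nonempty and w-compact.

\subsection{Fragmentation}

\begin{lemma}\label{l.frag}
Let $\eps>0$ and $0\ne p\in\B$. There are $y_0\in K$, an idempotent $0\ne q\le p$ and a w-continuous $u\colon K\to\A$ with $0\le u\le q$ and $u(y_0)=q$ such that
\[ |y-y_0|_L\le\eps\quad\text{on }\supp u(y)\qquad(y\in K). \]
\end{lemma}

\begin{proof}
Suppose not. Fix $y_0\in K$, and let $\alpha=(\Phi,\delta)$ run through the directed set of finite sets $\Phi\subseteq X'$ and numbers $\delta>0$. For each $0\ne q\le p$, the function $u(y)=q\,(\one-\delta^{-1}\rho_\Phi(y-y_0))^+$ fails to have the stated property. So there are $y\in K$ and $\phi\in L$ such that
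\[ \rho_\Phi(y-y_0)\le\delta\quad\text{and}\quad|\pr{y-y_0}\phi|\ge\eps \]
on some nonzero idempotent below $q$. By mixing we obtain $y_\alpha\in K$ and $\phi_\alpha\in L$ satisfying both inequalities on all of $p$. From now on we work on $p$.

Let $m$ be cofinal and put $\psi_\alpha:=\phi_\alpha-\lim_m\phi_\beta\in L-L$. Then $\lim_my_\alpha=y_0$ and $\lim_m\psi_\alpha=0$, and therefore
\[ m_\alpha|\pr{y_\alpha}{\psi_\alpha}|=m_\alpha|\pr{y_\alpha-y_0}{\phi_\alpha}|\ge\eps. \]
For finite sets $\Phi\subseteq X'$ and $F\subseteq X$, the limit $m$ thus annihilates the positive family
\[ \rho_\Phi(y_\alpha-y_0)+\sum_{x\in F}|\pr x{\psi_\alpha}|+\bigl(\eps-|\pr{y_\alpha}{\psi_\alpha}|\bigr)^+. \]
Hence its infimum is $0$, and a suitable mixing of the pairs $(y_\alpha,\psi_\alpha)$ makes it as small as we like.

Since $y_0$ was arbitrary, we can repeat this step. With $\delta_n:=2^{-n-2}\eps$ we find $y_n\in K$ and $\psi_n\in L-L$ for $n\ge1$ such that
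\[ |\pr{y_n-y_{n-1}}{\psi_j}|\le\delta_n,\quad|\pr{y_j}{\psi_n}|\le\delta_n\quad(j<n),\qquad|\pr{y_n}{\psi_n}|\ge\eps-\delta_n. \]
In particular $|\pr{y_k}{\psi_n}|\ge\eps/2$ for $k\ge n$. Let $y$ and $\psi$ be cofinal limits of the two sequences. Then $|\pr y{\psi_n}|\ge\eps/2$ for all $n$, so $|\pr y\psi|\ge\eps/2$. On the other hand $\pr{y_j}\psi=0$ for all $j$, so $\pr y\psi=0$. This contradicts $p\ne0$.
\end{proof}

\subsection{Supports and Iterated Means}

\begin{lemma}\label{l.supp}
Let $\mathcal F$ be an $\A$-module of w-continuous functions on $K$ containing the constants, and let $\kappa\colon\mathcal F\to\A$ be positive and $\A$-linear. Put $p:=\supp\kappa(\one)$, $\mathcal N:=\{h\in\mathcal F\mid h\ge0,\ \kappa(h)=0\}$ and
\[ K_\kappa:=\{y\in K\mid p\,h(y)=0\text{ for all }h\in\mathcal N\}. \]
Then $K_\kappa$ is w-compact, and for each real $g\in\mathcal F$ there is $y\in K_\kappa$ with $\kappa(g)\le\kappa(\one)g(y)$.
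\end{lemma}

\begin{proof}
The first claim is clear. Let $g':=\kappa(\one)g-\kappa(g)$. For $h\in\mathcal N$ we have $\kappa(g'-h)=0$, so $\sup_K(g'-h)\ge0$ on $p$. By mixing, the w-compact sets
\[ \{y\in K\mid p\,(g'-h)(y)\ge-\eta\}\qquad(h\in\mathcal N,\ \eta>0) \]
are nonempty. They are directed, so they have a common point $y$. Since $\mathcal N$ is a cone, $p\,h(y)=0$ for all $h\in\mathcal N$, and $p\,g'(y)\ge0$. Finally, $g'$ vanishes on $p^c$.
\end{proof}

\begin{proposition}\label{p.fubini}
Let $(x_i)_{i\in I}$ and $(\phi_j)_{j\in J}$ be families in $K$ and $L$, and let $\mu$ and $\nu$ be means on $I$ and $J$. Then
\[ \mu_i\nu_j|\pr{x_i}{\phi_j}|=\nu_j\mu_i|\pr{x_i}{\phi_j}|. \]
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the algebra of all w-continuous functions on $K$. Put $h_j(y):=|\pr y{\phi_j}|$ and $\bar h(y):=\nu_jh_j(y)$, and \emph{assume first that $\bar h\in\mathcal F$}. Regard $\mu$ as the functional $h\mapsto\mu_ih(x_i)$ on $\mathcal F$. For a positive $\A$-linear $\lambda\colon\mathcal F\to\A$ let
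\[ D(\lambda):=\lambda(\bar h)-\nu_j\lambda(h_j). \]
Then $D$ is additive, and $|D(\lambda)|\le c\lambda(\one)$ for a constant $c$. We must show that $D(\mu)=0$.

Fix $\eps>0$ and consider the functionals $0\le\lambda\le\mu$ with $|D(\lambda)|\le2\eps\lambda(\one)$. By the estimate for $D$, this set contains the pointwise supremum of each of its chains. Let $\lambda$ be a maximal element, let $\kappa:=\mu-\lambda$, and suppose that $\kappa(\one)\ne0$.

Apply Lemma \ref{l.frag} to $K_\kappa$ and $p=\supp\kappa(\one)$. The function $u$ provided by its proof is defined and w-continuous on all of $K$. Put $\kappa':=\kappa(u\,\cdot)$. Then $0\le\kappa'\le\kappa$. Moreover $\kappa'\ne0$, because $y_0\in K_\kappa$ and $p\,u(y_0)\ne0$.

If $h$ is $\bar h$ or one of the $h_j$, then $u\cdot(|h-h(y_0)|-\eps)\le0$ on $K_\kappa$. Lemma \ref{l.supp} gives
\[ |\kappa'(h)-h(y_0)\kappa'(\one)|\le\eps\kappa'(\one). \]
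Hence $|D(\kappa')|\le2\eps\kappa'(\one)$, and $\lambda+\kappa'$ contradicts maximality. So $\lambda=\mu$, and $D(\mu)=0$ follows as $\eps$ was arbitrary.

If $\nu$ is a limit, then $\bar h=|\pr\cdot{\lim_\nu\phi_j}|\in\mathcal F$, so the proposition holds in this case. By symmetry it holds whenever $\mu$ is a limit and $\nu$ is any mean. But this says exactly that $\bar h\in\mathcal F$ for every $\nu$. Thus our assumption is always satisfied.
\end{proof}

\subsection{A Fixed Point Lemma}
Suppose that a group $\Gamma$ acts on a set $J$, and on $\A$ by automorphisms $S_g$. Then it acts on functions $\mu\colon J\to\A$ by $(g\mu)(j):=S_g\mu(g^{-1}j)$.

\begin{lemma}\label{l.fix}
Let $C$ be a nonempty, convex, invariant set of functions $J\to\A$ which is pointwise bounded and closed under pointwise limits. Suppose that $J$ is a union of invariant sets $J_1$ on which $C$ is uniformly bounded and for which
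\begin{equation}\label{e.unif}
m_i\Bigl(\sup_{j\in J_1}|\mu^i(j)-\mu(j)|\Bigr)=0\qquad\text{whenever $\mu^i\in C$ and }\mu=\lim\nolimits_m\mu^i.
\end{equation}
Then $C$ contains a fixed point.
\end{lemma}

\begin{proof}
By cofinal limits and Zorn's lemma we may assume that $C$ is minimal with these properties. Fix $J_1$ and put
\[ d(\mu,\nu):=\sup_{J_1}|\mu-\nu|,\qquad r(\mu):=\sup_{\nu\in C}d(\mu,\nu),\qquad r_0:=\inf_{\mu\in C}r(\mu). \]
Then $r_0$ is invariant. The set $\{\mu\in C\mid r(\mu)\le r_0+\eps\}$ is nonempty by mixing, and it is convex, invariant and closed under limits. So it equals $C$, and $r$ is constantly $r_0$.

Choose $\mu^n\in C$ recursively, by mixing, such that $d(\mu^{n+1},\frac1n\sum_{k\le n}\mu^k)\ge r_0-n^{-2}$. Since all distances are at most $r_0$, convexity gives $d(\mu^{n+1},\mu^k)\ge r_0-n^{-1}$ for $k\le n$. Let $m$ be cofinal and $\mu:=\lim_m\mu^n$. By \eqref{e.unif}, $d(\mu,\mu^k)\ge r_0$ for all $k$. A second application of \eqref{e.unif} gives $r_0=0$. Hence $C$ is a singleton.
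\end{proof}

\section*{Notes and Comments}
Weak compactness for modules has been studied in Boolean-valued analysis \cite{Ku} and in conditional set theory \cite{DJKK}. We use limits in order to keep the proofs free of that apparatus. For $\A=\C$ the results of this part are classical. Lemma \ref{l.frag} is Namioka's fragmentability theorem \cite{Na}, and Proposition \ref{p.fubini} is a form of Grothendieck's double limit theorem \cite{Gr}; see also \cite{Le}. The proof of Lemma \ref{l.fix} follows the diametral sequence argument of Brodski\u{\i} and Milman \cite{BM}.

\part{Covariant Semigroup Representations}

From now on $T$ is weakly almost periodic and $S$ is recurrent. Passing to the equivalent norm
\[ |x|_1:=\sup\nolimits_tS_t^{-1}|T_tx| \]
changes neither $E_\ds$ nor $E_\wm$. We may therefore assume that $|T_tx|\le S_t|x|$.

The adjoints $T_t^*$ represent the opposite monoid on $E^*$, over the base $t\mapsto S_t^{-1}$. This base is recurrent, as one sees by taking complements. Statements about $X$ apply to both representations, and we write $G,S,T$ for the data acting on $X$.

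\section{The Local Enveloping Semigroup}\label{s.env}

For a limit $m$ on $G$ define
\[ T_mx:=\lim\nolimits_mT_tx\quad(x\in X),\qquad S_mf:=m_t(S_tf)\quad(f\in\A). \]
Then $S_m$ is a unital $*$-endomorphism of $\A$, $T_m(fx)=S_mf\cdot T_mx$, and $|T_mx|\le S_m|x|$. Every w-closed invariant set is $T_m$-invariant. For $\sigma\in\Aut(\A)$ let
\[ \sS_\sigma:=\{T_m\mid S_m=\sigma\}. \]
The \textbf{local enveloping semigroup} is $\sS:=\sS_{\id}$. It consists of contractive module homomorphisms, and it is w-compact by iteration of limits. For $\A=\C$ it is the weak operator closure of $T(G)$.

If $S_m=\id$, then $m'(F):=m_t(S_tF(t))$ is a limit with $m'_t(S_t^{-1}f)=f$, and
\begin{equation}\label{e.dual}
T_m^*\phi=\lim\nolimits_{m'}T_t^*\phi.
\end{equation}
The construction is symmetric. Hence the local enveloping semigroup on $E^*$ consists of the adjoints of the elements of the one on $E$.

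To construct elements of $\sS_\sigma$, let $\pi$ be a finite partition of unity. Call $m$ \textbf{$(\sigma,\pi)$-adapted} if $S_mp=\sigma p$ for all $p\in\pi$. The limit defined by a partition $(q_t)_{t\in G}$ is adapted if
\begin{equation}\label{e.adapt}
q_t\le\sum_{p\in\pi}\sigma p\cdot S_tp\qquad(t\in G).
\end{equation}
Suppose that a net of limits is eventually $(\sigma,\pi)$-adapted for each $\pi$. Iterating it with a cofinal limit gives a limit $m$ with $S_m=\sigma$, because $\B$ spans a norm-dense subspace of $\A$.

We write $\tilde p:=\sup_tS_tp$. By recurrence, $\tilde p$ is invariant.

\begin{lemma}\label{l.semi}
One has $\sS_\sigma\sS_{\sigma'}\subseteq\sS_{\sigma\sigma'}$. For $s\in G$ one has $T_s\in\sS_{S_s}$ and $\sS_{S_s^{-1}}\ne\emptyset$.
\end{lemma}

\begin{proof}
For limits $m,n$ on $G$ and $s\in G$ define the limits
\[ (sn)(F):=S_s\,n_t\bigl(S_s^{-1}F(st)\bigr),\qquad(mn)(F):=m_s\bigl((sn)(F)\bigr). \]
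By Lemma \ref{l.basic}(iv), $T_{sn}=T_sT_n$, and likewise $S_{sn}=S_sS_n$. Therefore $T_{mn}=T_mT_n$ and $S_{mn}=S_mS_n$. Evaluation at $s$ gives $T_s\in\sS_{S_s}$.

Let $\sigma=S_s^{-1}$. Since $\sigma p\le\tilde p$ for every $p$, the right-hand sides of \eqref{e.adapt} have supremum $\one$. Thus adapted limits exist for every $\pi$.
\end{proof}

\begin{lemma}\label{l.wm}
Let $x\in X$ and let $\Psi\subseteq X'$ be a linear subspace. The following assertions are equivalent.
\begin{enumerate}
\item[(a)] There is $A\in\sS$ with $\pr{Ax}\psi=0$ for all $\psi\in\Psi$.
\item[(b)] There are no $0\ne p\in\B$ and finite $\Phi\subseteq\Psi$ with $\rho_\Phi(T_tx)\ge p\cdot S_tp$ for all $t$.
\end{enumerate}
In particular, $E_\wm=\{x\in E\mid0\in\sS x\}$.
\end{lemma}

\begin{proof}
Suppose that $A=T_m$ is as in (a). Applying $m$ to the inequality in (b) gives $0\ge p$.

Conversely, assume (b) and fix $\pi$, a finite $\Phi\subseteq\Psi$ and $\eps>0$. Let $r\ne0$ be an idempotent below a member of $\pi$. Applying (b) to $r$ and $\eps^{-1}\Phi$, we find $t$ with $r\cdot S_tr\cdot[\rho_\Phi(T_tx)<\eps]\ne0$. Hence the idempotents
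\[ [\rho_\Phi(T_tx)<\eps]\sum_{p\in\pi}p\cdot S_tp\qquad(t\in G) \]
have supremum $\one$. A partition below them defines an $(\id,\pi)$-adapted limit $m$ with $\rho_\Phi(T_mx)\le\eps$. Now take a cofinal limit over the triples $(\pi,\Phi,\eps)$.
\end{proof}

An idempotent $P\in\sS$ is \textbf{minimal} if for every $A\in\sS$ there is $B\in\sS$ with $BAP=P$. Then every element of $P\sS P$ has a left inverse there, so $P\sS P$ is a group with unit $P$. In particular $PA(PAP)^{-1}=P$, which shows that $P^*$ is minimal as well.

\begin{lemma}\label{l.idem}
Minimal idempotents exist. Suppose that $P$ is the only one. Then each $A\in\sS\cup T(G)$ commutes with $P$. If $A=T_t$, its restriction to $\ran P$ has an inverse, which is the restriction of an element of $\sS_{S_t^{-1}}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.basic}(ii) and Zorn's lemma there is a minimal w-compact left ideal $\mathscr I$, and in it a minimal w-compact subsemigroup $\mathscr N$. Right multiplications commute with limits. Hence, for $P\in\mathscr N$, we get $\mathscr NP=\mathscr N$. So $\{B\in\mathscr N\mid BP=P\}$ is a nonempty w-compact subsemigroup, and it must contain $P$. Thus $P^2=P$. Since $\sS AP=\mathscr I$ for all $A\in\sS$, this idempotent is minimal.

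Now let $P$ be minimal, $A\in\sS_\sigma$ and $B\in\sS_{\sigma^{-1}}$. Put $k:=(PBAP)^{-1}$, the inverse being taken in $P\sS P$. Then $R:=AkB\in\sS$ is idempotent. It is minimal, because for $C\in\sS$ we have
\[ \bigl(A(PBCAP)^{-1}B\bigr)\,C\,R=R. \]
The same argument for the pair $(\mathrm I,BA)$ shows that $kBA$ is a minimal idempotent. If $P$ is unique, it follows that $AkB=P=kBA$. Then $PA=AkBA=AP$, and $kB$ inverts $A$ on $\ran P$. By Lemma \ref{l.semi}, a suitable $B$ exists for every $A\in\sS\cup T(G)$.
\end{proof}

\section{Minimal Sets}

A \textbf{minimal set} is a minimal nonempty w-compact $T$-invariant subset of $X$. Every nonempty w-compact invariant set contains one. Let $X_{\min}$ be the smallest w-closed submodule containing all minimal sets. It is invariant, because its preimage under $T_t$ is again a w-closed submodule containing all minimal sets.

\subsection{Minimal Sets and Minimal Idempotents}

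\begin{lemma}\label{l.loc}
If $P\in\sS$ is a minimal idempotent, then $\ran P\subseteq X_{\min}$.
\end{lemma}

\begin{proof}
Let $x=Px$. For $p\in\B$ consider
\[ C_p:=\{\tilde p\,T_mx\mid m\text{ a limit on $G$ with }S_mp=\tilde p\}. \]
This set is nonempty: use a partition $(q_t)$ with $\tilde pq_t\le S_tp$. It is w-compact by iteration of limits. It is invariant because $T_s(\tilde p\,T_mx)=\tilde p\,T_{sm}x$ and $S_{sm}p=\tilde p$. So $C_p$ contains a minimal set, and we can pick $m^p$ with $S_{m^p}p=\tilde p$ and $\tilde p\,T_{m^p}x\in X_{\min}$.

For a finite partition $\pi$ let $m^\pi:=\sum_{p\in\pi}p\,m^p$. Then $T_{m^\pi}x\in X_{\min}$, and $S_{m^\pi}p\ge p$ for $p\in\pi$. Both sides of the last inequality sum to $\one$, so $m^\pi$ is $(\id,\pi)$-adapted. A cofinal limit over $\pi$ gives $A\in\sS$ with $Ax\in X_{\min}$. Choose $B\in\sS$ with $BAP=P$. Then $x=BAx\in X_{\min}$.
\end{proof}

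\begin{proposition}\label{p.min}
Let $K$ be a minimal set. Suppose that $G$, or merely the monoid of pairs $(T_t|_K,S_t)$, is reversible.
\begin{enumerate}
\item[(i)] $T_tK=K$ for all $t\in G$.
\item[(ii)] $K$ is $L$-totally bounded, with nets contained in $K$, for every nonempty w-compact $T^*$-invariant set $L\subseteq X'$.
\item[(iii)] Every idempotent of $\sS$ fixes $K$ pointwise.
\end{enumerate}
\end{proposition}

\begin{proof}
We write the proof for reversible $G$. The relations in $G$ are used only on $K$ and on $\A$.

(i) The sets $T_tK$ are w-compact and directed, so their intersection $K_0$ is nonempty. Given $s,s'$, choose $t,t'$ with $st=s't'$. Then $T_sK_0\subseteq T_{st}K\subseteq T_{s'}K$. Hence $K_0$ is invariant, and $K_0=K$.

(ii) Note that $|T_tx|_L\le S_t|x|_L$. Fix $\eps>0$, and let $w$ be the supremum of the idempotents on which $K$ has an $\eps$-net $F\subseteq K$. If $F$ is such a net on $q$, then by (i) $T_tF$ is one on $S_tq$. So $S_tw\le w$, and $w$ is invariant by recurrence.

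Suppose that $p:=w^c\ne0$, and take $y_0,q,u$ from Lemma \ref{l.frag}. The functions $u_t(y):=S_t^{-1}u(T_ty)$ are w-continuous by Lemma \ref{l.basic}(iv). Their common zero set in $K$ is w-compact and invariant, and it does not contain $y_0$. So it is empty. By Lemma \ref{l.basic}(ii) there is a finite set $N\subseteq G$ such that the $u_t$ with $t\in N$ have no common zero. Consequently
\[ r:=\inf_{y\in K}\ \sup_{t\in N}\ \supp u_t(y)\ne0, \]
since otherwise mixing would produce such a zero. Also $r\le p$, as $p$ is invariant.

Choose $c\in\bigcap_{t\in N}Gt$, say $c=a_tt$. For $y\in K$ and $t\in N$ we have
\[ |T_cy-T_{a_t}y_0|_L\le S_{a_t}|T_ty-y_0|_L\le\eps\qquad\text{on }S_{a_t}\supp u(T_ty)=S_c\supp u_t(y). \]
Thus $\{T_{a_t}y_0\mid t\in N\}$ is an $\eps$-net for $T_cK=K$ on $S_cr$. As $0\ne S_cr\le p$, this contradicts the definition of $w$.

(iii) Let $T_m\in\sS$ and $y\in K$. Choose $y_t\in K$ with $T_ty_t=y$ and put $z:=\lim_{m'}y_t\in K$. Given $\phi\in X'$, let $L$ be the w-closure of its $T^*$-orbit. By (ii) and Lemma \ref{l.strong},
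\[ |\pr{T_mz-y}\phi|=m_t|\pr{T_t(z-y_t)}\phi|\le m_t\bigl(S_t|z-y_t|_L\bigr)=m'_t|z-y_t|_L=0. \]
Hence $K\subseteq\ran T_m$, and the assertion follows.
\end{proof}

\subsection{A Peter--Weyl Theorem}

\begin{proposition}\label{p.PW}
Let $G$ be a group, so that $|T_tx|=S_t|x|$. Then every minimal set $K\subseteq E$ is contained in $E_\ds$.
\end{proposition}

\begin{proof}
By Proposition \ref{p.min}, $K$ is totally bounded. Let $\mathcal F$ be the algebra of bounded functions $h\colon K\to\A$ with $|h(y)-h(z)|\le c|y-z|$ for some real $c$. By Lemma \ref{l.strong} these functions are w-continuous. The group acts on $\mathcal F$ by $(U_th)(y):=S_th(T_t^{-1}y)$.

If $z_1,\dots,z_n\in K$ is an $\eps$-net on $q$, put
\[ \theta_j(y):=(2\eps-|y-z_j|)^+,\qquad\chi_j:=q\,\theta_j\big/\max\bigl(\eps,{\textstyle\sum_k}\theta_k\bigr)\in\mathcal F. \]
Then
\begin{equation}\label{e.pou}
\sum\nolimits_j\chi_j=q,\qquad\chi_j(y)|y-z_j|\le2\eps\chi_j(y).
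\end{equation}

\emph{Step 1: a faithful invariant mean.} Let $C$ be the set of positive unital $\A$-linear maps $\mathcal F\to\A$. It contains the point evaluations. Let $J_1\subseteq\mathcal F$ consist of the functions whose supremum norm and Lipschitz constant are at most $c$. By \eqref{e.pou}, for $\mu,\nu\in C$,
\[ \sup_{h\in J_1}|\mu(h)-\nu(h)|\le4c\eps+c\sum\nolimits_j|\mu(\chi_j)-\nu(\chi_j)|\qquad\text{on }q. \]
So \eqref{e.unif} holds, and Lemma \ref{l.fix} yields $\mu\in C$ with $\mu(U_th)=S_t\mu(h)$. The set $K_\mu$ of Lemma \ref{l.supp} is nonempty, w-compact and invariant, hence equal to $K$. This means that $\mu$ is faithful.

Let $H$ be the order-completion of $\mathcal F$ for the inner product $(h|h'):=\mu(h\overline{h'})$. Then $U$ extends to a covariant unitary representation on the KH-module $H$.

\emph{Step 2: an intertwiner $V\colon H\to E$.} For $h\in\mathcal F$ define $Vh\in E^{**}$ by
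\[ \pr{Vh}\phi:=\mu\bigl(h\cdot\pr\cdot\phi\bigr). \]
By \eqref{e.pou}, $|Vh-\sum_j\mu(h\chi_j)z_j|\le2\eps\|h\|_\infty$ on $q$. Since $E$ is order-closed in $E^{**}$, it follows that $Vh\in E$. By the Cauchy--Schwarz inequality, $V$ extends to a bounded homomorphism $H\to E$. The invariance of $\mu$ gives $VU_t=T_tV$. Therefore $V$ maps finitely generated invariant submodules to submodules of the same kind, and $V(H_\ds)\subseteq E_\ds$.

\emph{Step 3: approximation.} Fix $\eps>0$ and let $k_y(z):=(\eps-|y-z|)^+$ for $y,z\in K$. Then $U_tk_y=k_{T_ty}$ and $|k_y-k_{y'}|_H\le|y-y'|$. Hence
\[ (R\xi)(y):=(\xi|k_y) \]
defines a bounded intertwining homomorphism $R\colon H\to\mathcal F\subseteq H$. For a finite suborthonormal set $\mathcal B\subseteq H$, Bessel's inequality gives
\[ \sum_{e\in\mathcal B}|Re|^2=\mu\Bigl(y\mapsto\sum_{e\in\mathcal B}|(e|k_y)|^2\Bigr)\le\eps^2. \]
So $R$ and $R^*$ are intertwining Hilbert--Schmidt homomorphisms. By the theorem of Edeko, Haase and Kreidler, $\ran R^*\subseteq H_\ds$. Thus $R$ vanishes on $H_\ds^\perp$, which means that $k_y\in H_\ds^{\perp\perp}=H_\ds$ for all $y\in K$.

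Now $Vk_y\in E_\ds$ and $|Vk_y-\mu(k_y)y|\le\eps\mu(k_y)$. Therefore $\mu(k_y)\dist(y,E_\ds)\le\eps\mu(k_y)$. Since $\mu$ is faithful and $k_y(y)=\eps$, the element $\mu(k_y)$ has support $\one$. So $\dist(y,E_\ds)\le\eps$ for every $\eps>0$, and $y\in E_\ds$.
\end{proof}

\section{The Decomposition Theorem}

\subsection{Main Theorem}

\begin{lemma}\label{l.ds}
Every idempotent $Q\in\sS$ is the identity on $E_\ds$.
\end{lemma}

\begin{proof}
We first claim the following. If $M$ is finitely generated and $p\ne0$, there are an idempotent $0\ne q\le p$ and a finite $\Phi\subseteq E^*$ with $|y|\le\rho_\Phi(y)$ on $q$ for all $y\in\ocl M$.

We argue by induction on the number of generators. Let $M=M'+\A x$, and let $q,\Phi$ work for $M'$. If $q\dist(x,M')=0$, they work for $M$. Otherwise, shrink $q$ so that $\dist(x,M')$ is bounded away from $0$ on $q$. By (HB) there is $\psi\in E^*$ with $\psi|_{M'}=0$ and $\pr x\psi=q$. For $y\in M$ we have $q(y-\pr y\psi x)\in M'$, so it suffices to add a large multiple of $\psi$ to $\Phi$. The estimate passes to $\ocl M$ by order-continuity.

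Now let $T$ be uniformly invertible on $M$, let $Q=T_m$ with $S_m=\id$, and let $x\in M$. Then $y:=x-Qx\in\ocl M$. On any $q$ as in the claim,
\[ c\,S_t|y|\le|T_ty|\le\rho_\Phi(T_ty). \]
Applying $m$ gives $c\,q|y|\le\rho_\Phi(Qy)=0$. These $q$ have supremum $\one$, so $y=0$.
\end{proof}

\begin{theorem}[Decomposition Theorem]\label{t.main}
The representation $T$ splits if and only if $\sS$ has exactly one minimal idempotent $P$. In that case $E_\ds=\ran P=E_{\min}$ and $E_\wm=\ker P$.
\end{theorem}

\begin{proof}
Suppose that $T$ splits, and let $P$ be a minimal idempotent. It is the identity on $E_\ds$ by Lemma \ref{l.ds}. Let $x\in E_\wm$. Then $Px\in E_\wm$, because $E_\wm$ is w-closed and invariant. By Lemma \ref{l.wm} there is $A\in\sS$ with $APx=0$, and so $Px=BAPx=0$ for a suitable $B$. Hence $P$ is the projection onto $E_\ds$ along $E_\wm$, and is therefore unique.

Conversely, let $P$ be unique. By Lemma \ref{l.idem} it commutes with $\sS$ and with $T$. If $Ax=0$ for some $A\in\sS$, then $Px=BAPx=BPAx=0$. Together with Lemma \ref{l.wm}, this shows that $E_\wm=\ker P$, which is an order-closed invariant submodule. Lemmas \ref{l.ds} and \ref{l.loc} give
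\[ E_\ds\subseteq\ran P\subseteq E_{\min}. \]
It remains to show that every minimal set $K$ lies in $E_\ds$.

The set $K\cap\ran P$ contains $PK$ and is w-compact and invariant, so $K\subseteq\ran P$. By Lemma \ref{l.idem}, the pairs $(T_t|_{\ran P},S_t)$ generate a group $\Gamma$, each element of which is the restriction of a pair $(T_m,S_m)$. This group acts covariantly on the KB-module $\ran P$. It acts isometrically, since all $T_m$ are contractions. It preserves every w-closed $T$-invariant subset of $\ran P$. Hence the action is weakly almost periodic and $K$ is a minimal set for it. Here we use that functionals on $\ran P$ extend to $E$ by composition with $P$, so that limits in $\ran P$ and in $E$ agree.

By Proposition \ref{p.PW}, $K$ lies in the order-closure of the sum of the finitely generated $\Gamma$-invariant submodules of $\ran P$. On each of these, $T$ is uniformly invertible. Thus $K\subseteq E_\ds$.
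\end{proof}

To verify the criterion it suffices to prove, for both $X=E$ and $X=E^*$, that
\begin{equation}\label{e.crit}
QP=P\qquad\text{for all idempotents $P,Q\in\sS$ with $P$ minimal.}
\end{equation}
Indeed, if $P$ and $Q$ are both minimal, we then have $QP=P$ and $P^*Q^*=Q^*$. The latter means $QP=Q$, so $P=Q$.

\begin{proof}[Proof of Theorem A, cases {\rm(i)} and {\rm(ii)}]
(i) The opposite of a reversible monoid is reversible, so Proposition \ref{p.min} applies on both sides. The fixed space of $Q$ is a w-closed submodule containing all minimal sets. By Lemma \ref{l.loc} it contains $\ran P$.

(ii) In this case the renorming has not changed the norm. Let $y\in\ran P$. Since $y=BQy$ for some $B\in\sS$, we have $|Qy|=|y|$. The midpoint $z:=\frac12(y+Qy)$ satisfies $Qz=Qy$, so $|z|=|y|$ as well. By strict convexity, $Qy=y$.
\end{proof}

\subsection{Groups and Kaplansky--Hilbert Modules}

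\begin{corollary}\label{c.group}
If $G$ is a group, then $E_\ds$ is the order-closed submodule generated by the elements with totally bounded orbit.
\end{corollary}

\begin{proof}
Minimal sets are totally bounded and generate $E_\ds$. Conversely, let $x$ have a totally bounded orbit. Then so does $y:=x-Px$. Write $P=T_m$ with $S_m=\id$. Since $T_my=0$, Lemma \ref{l.strong} gives $|y|=m_t(S_t|y|)=m_t|T_ty|=0$.
\end{proof}

\begin{corollary}\label{c.KH}
Suppose that $E$ is a KH-module and that $T$ splits. Then $E_\ds$ has an equivalent inner product for which every $T_t$ is $S_t$-unitary. The order-closed $\fix(S)$-module $\fix(T\otimes\overline T)$ is generated by the elements $\sum_{j=1}^ne_j\otimes\overline{e_j}$, where $e_1,\dots,e_n$ is a suborthonormal basis, for this inner product, of a $\Gamma$-invariant submodule of $E_\ds$. Here $\Gamma$ is the group generated by $T$ on $E_\ds$.
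\end{corollary}

\begin{proof}
Consider the Hermitian $\A$-sesquilinear forms $b$ on $E_\ds$ with $c^{-1}|x|_1^2\le b(x,x)\le c|x|_1^2$. Here $c$ is chosen so that the original inner product is among them. They form a convex $\Gamma$-invariant set which is closed under limits.

Restrict these forms to the union of the sets $J_1=K\times K'$, where $K$ and $K'$ are minimal sets. These sets are totally bounded by Proposition \ref{p.min}, applied to $\Gamma$. Passing to finite nets shows that \eqref{e.unif} holds. Lemma \ref{l.fix} gives a form whose restriction is invariant. Since minimal sets generate $E_\ds$, the form itself is invariant.

Write $P=T_m$ with $S_m=\id$. As $m$ is multiplicative, the bounded homomorphisms $(T\otimes\overline T)_m$ and $P\otimes\overline P$ have the same coefficients on elementary tensors. So they coincide. Hence every fixed element lies in $\ran(P\otimes\overline P)$, which we identify with $E_\ds\otimes E_\ds^*$. Now apply the theorem of Edeko, Haase and Kreidler to the unitary representation of $\Gamma$ on $E_\ds$.
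\end{proof}

\section*{Notes and Comments}
The definition of $\sS$ is modelled on Schmidt's essential values of a cocycle \cite{Sch}. A uniform enveloping semigroupoid for topological groupoid actions was introduced in \cite{EK}. The algebra in Lemma \ref{l.idem} is that of Ellis and of \cite{dLG}, where the strict convexity argument also appears. For $\A=\C$, the use of reversibility and fragmentability to prove that minimal sets are norm compact goes back to Hsu; see \cite{LZ}.

\part{Measure-Preserving Bases and Examples}

We now prove Theorem B, which includes the remaining case (iii) of Theorem A. We then examine the hypotheses.

\section{Splitting over a Measure-Preserving Base}

\begin{proof}[Proof of Theorem B]
Clearly (1) implies (2). Assume (2), and apply Theorem \ref{t.main} to the right translations on $\WAP(G)$. It shows that the weakly almost periodic compactification of $G$ has a unique minimal idempotent. By \cite[Thm.~4.11]{dLG}, this is equivalent to (3).

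Now assume (3), and let $S$ be measure-preserving. Steps 1--3 apply to both $X=E$ and $X=E^*$.

\emph{Step 1: $g_{x,\phi}\in\WAP(G)$.} For sequences $(s_n)$ and $(t_k)$ in $G$ we have
\[ g_{x,\phi}(s_nt_k)=\int|\pr{T_{t_k}x}{T_{s_n}^*\phi}|. \]
The weak$^*$ limit in $\mathrm L^\infty(\mathrm Y)$ along a free ultrafilter is a mean on $\N$, and it commutes with the integral. By Proposition \ref{p.fubini}, the two iterated limits of $g_{x,\phi}(s_nt_k)$ agree whenever they exist. This is Grothendieck's criterion \cite{Gr} for membership in $\WAP(G)$.

\emph{Step 2: an invariant seminorm.} Extend $\M$ to a state on $\ell^\infty(G)$. Define an $\A$-valued mean $\mu$ on $G$ by
\[ \int f\mu(F)=\M_t\int fF(t)\qquad(f\in\mathrm L^1(\mathrm Y)). \]
Fix $x\in X$ and put $n(\phi):=\mu_t|\pr{T_tx}\phi|$. For $f\in\A_+$ and $s\in G$,
\[ \int f\,S_sn(T_s^*\phi)=\M_t\,g_{x,f\phi}(st)=\M g_{x,f\phi}=\int f\,n(\phi). \]
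Thus $n(T_s^*\phi)=S_s^{-1}n(\phi)$. For $A=T_m\in\sS$, equation \eqref{e.dual} and Proposition \ref{p.fubini} now give
\begin{equation}\label{e.n}
n(A^*\phi)=\mu_tm'_s|\pr{T_tx}{T_s^*\phi}|=m'_s\bigl(S_s^{-1}n(\phi)\bigr)=n(\phi).
\end{equation}
Hence the subspace $\Psi:=\{\phi\mid n(\phi)=0\}$ is invariant under all these $A^*$. It also contains $\phi-Q^*\phi$ for every $\phi\in X'$ and every idempotent $Q\in\sS$.

\emph{Step 3: splitting.} Let $0\ne p\in\B$ and $\bar p:=\mu_t(S_tp)$. For $f\in\A$, the function $t\mapsto\int fS_tp$ is a coefficient of a unitary representation, so it lies in $\WAP(G)$. It follows that $\bar p$ is invariant, and
\[ \M_t\int p\,S_tp=\int p\bar p=\M_t\int\bar p\,S_tp=\int\bar p^2\ge\Bigl(\int p\Bigr)^2>0. \]
On the other hand, $\M_t\int\rho_\Phi(T_tx)=0$ for every finite $\Phi\subseteq\Psi$. So condition (b) of Lemma \ref{l.wm} holds, and there is $A\in\sS$ such that $Ax$ annihilates $\Psi$.

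Suppose that $x=Px$ for a minimal idempotent $P$. Then $x=BAx$ with $B\in\sS$. Since $B^*\Psi\subseteq\Psi$, the element $x$ itself annihilates $\Psi$. In particular $\pr{x-Qx}\phi=0$ for all $\phi$ and all idempotents $Q$. This proves \eqref{e.crit}, and hence (1).

\emph{Step 4: the weakly mixing part.} If $Px=0$, then by \eqref{e.n}
\[ n(\phi)=n(P^*\phi)=\mu_t|\pr{T_tPx}\phi|=0, \]
so $\M g_{x,\phi}=0$ for all $\phi$. Conversely, if all these means vanish, then $\Psi=E^*$, and Step 3 gives $0\in\sS x$.

The mean condition clearly implies the infimum condition. For the converse note that $g_{x,\phi}(st)=g_{x,T_s^*\phi}(t)$. The infimum condition therefore places $0$ in the pointwise closure of the right translates of $g_{x,\phi}$. By Step 1 this is their weak closure, on which $\M$ is constant.
\end{proof}

For $G=\N_0$ the mean $\M$ is the Ces\`aro limit. So $x\in E_\wm$ if and only if $\frac1N\sum_{n<N}\int|\pr{T_nx}\phi|\to0$ for all $\phi\in E^*$.

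\section{Examples and Counterexamples}\label{s.ex}

\subsection{Applications}

\begin{example}[Operator cocycles]
Let $F$ be a reflexive Banach space and $E=\mathrm L^\infty(\mathrm Y;F)$. The Radon--Nikod\'ym property gives $E^*=\mathrm L^\infty(\mathrm Y;F^*)$, so $E=E^{**}$. Hence Theorem A(i) applies to every uniformly bounded, strongly measurable operator cocycle on $F$ over a nonsingular action of any group. It also applies to such cocycles over a conservative invertible transformation, and there the operators need not be invertible.
\end{example}

\begin{example}[Markov semigroups]
Let $J\colon\mathrm L^2(\mathrm Y)\to\mathrm L^2(\mathrm X)$ be a Markov embedding. Let any monoid act on $\mathrm L^2(\mathrm X)$ by Markov operators $T_t$ with $T_tJ=JS_t$, where the $S_t$ are Markov isomorphisms. Then $J\mathrm L^\infty(\mathrm Y)$ lies in the multiplicative domain of $T_t$. So $T$ is covariant, $\mathbb E_{\mathrm Y}T_t=S_t\mathbb E_{\mathrm Y}$, and
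\[ \mathbb E_{\mathrm Y}|T_tf|^2\le S_t\mathbb E_{\mathrm Y}|f|^2. \]
By Theorem A(ii), $T$ splits on the KH-module $\mathrm L^2(\mathrm X|\mathrm Y)$.
\end{example}

\subsection{Necessity of the Hypotheses}

\begin{example}[Recurrence]
Let $S$ be non-recurrent, and let $w\in\B$ be a non-invariant idempotent with $S_tw\le w$ for all $t$. Take $E:=w\A$ and $T:=S|_E$. If $|x|\ge\eps p$, then $|T_tx|\ge\eps S_tp$, so $E_\wm=\{0\}$. A submodule $M$ with $T_tM=M$ for all $t$ has invariant support. Hence $\supp E_\ds$ is invariant, and $E_\ds\ne E$.

Thus, for reversible $G$, all weakly almost periodic covariant representations over $S$ split \emph{if and only if} $S$ is recurrent.
\end{example}

\begin{example}[Weak almost periodicity]
For the shift representation of $\Z$ on $\ell^1(\Z)$ one has $E_\ds=\{0\}$. The summation functional shows that the unit vectors do not belong to $E_\wm$.
\end{example}

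\begin{example}[Invertibility of the base]
Let $\theta$ be the one-sided shift on $\mathrm Y=\{0,1\}^{\N_0}$ with the fair Bernoulli measure, and let $S_nf:=f\circ\theta^n$. On $E=\mathrm L^\infty(\mathrm Y;\C^2)$ consider the powers $T_n$ of
\[ (T_1x)(\omega):=\bigl(x_1(\theta\omega)+\omega_0x_2(\theta\omega),\,0\bigr). \]
They are uniformly bounded. For $n\ge1$ we have $T_n(0,1)=(\omega_{n-1},0)$ and $T_n(1,-1)=(1-\omega_{n-1},0)$. Since $\theta$ is mixing,
\[ \int p\cdot S_np\cdot\one_{\{\omega_{n-1}=a\}}\longrightarrow\tfrac12\Bigl(\int p\Bigr)^2\qquad(a=0,1). \]
So both $(0,1)$ and $(1,-1)$ lie in $E_\wm$. Their sum is a nonzero fixed vector, which does not. Hence $E_\wm$ is not a submodule.
\end{example}

\begin{proposition}\label{p.lamp}
There is a monoid $G$ such that $\WAP(G)$ has an invariant mean, but some covariant representation of $G$ on a KH-module over a recurrent base does not split.
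\end{proposition}

\begin{proof}
Let $\{1,a,b\}$ be the monoid with $a^2=ab=a$ and $b^2=ba=b$. Let $G_0$ be the direct sum of copies $\{1,a_n,b_n\}$, $n\in\Z$. Put $G:=G_0\rtimes\Z$, where the generator $z$ of $\Z$ shifts the index by one.

\emph{A representation that does not split.} Take $\A=\ell^\infty(\Z)$ and $E=\ell^\infty(\Z;\C^2)$. Let $z$ act on both by the shift, and let $G_0$ act trivially on $\A$. This base is recurrent. Let $a_n$ and $b_n$ act in the $n$th coordinate of $E$ by two rank-one projections with the same kernel and different ranges.

If $a_nM=M=b_nM$ for all $n$, then $M=\{0\}$. So $E_\ds=\{0\}$. Now let $x(0)$ lie outside the common kernel, and let $p=\one_{\{0\}}$. Then $pS_tp\ne0$ only for $t\in G_0$. For these $t$, the vector $(T_tx)(0)$ takes at most three values, all of them nonzero. Hence $x\notin E_\wm$.

\emph{The invariant mean.} Consider a weakly almost periodic representation of $G$ on a Banach space $E$. By Theorem B it suffices to show that it splits. We show that $G$ acts on each minimal set $K$, in $E$ or in $E^*$, through a reversible monoid. Then \eqref{e.crit} follows from Proposition \ref{p.min}(iii) and Lemma \ref{l.loc}. We suppress $T$ in the notation.

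Every nonempty w-compact $G_0$-invariant set contains a common fixed point of the commuting projections $a_n$: take a cluster point of $a_{-N}\cdots a_Ny$. The same holds for the $b_n$ and for the adjoints. On $E^*$, the projections $a_n^*$ and $b_n^*$ have the same range. So $\bigcap_n\fix(a_n^*)$ is a w-closed invariant subspace which meets, and therefore contains, every minimal set. On it $G$ acts through $\Z$.

Now let $K\subseteq E$ be minimal, and let $K_0\subseteq K$ be a minimal set for $G_0$. Any weak operator cluster point $\alpha$ of $(a_n)_{n\ge0}$ commutes with $G_0$ and has a fixed point in $K_0$. Hence $\alpha$ is the identity on $K_0$. It follows that $a_ny\to y$ weakly for all $y\in K_0$, and likewise $b_ny\to y$.

The identity map of a weakly compact set has a point of weak-to-norm continuity \cite{Na}. At such a point $y\in K_0$ we get $\|a_ny-b_ny\|\to0$. So every weak cluster point of $(z^{-n}y)_{n\ge0}$ lies in the closed invariant subspace $\bigcap_j\ker(a_j-b_j)$. This subspace therefore contains $K$. On it, $G$ acts through the quotient obtained by identifying $a_j$ with $b_j$. That quotient is an inverse monoid, hence reversible.
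\end{proof}

\section*{Notes and Comments}
For unitary group representations, the infimum condition in Theorem B corresponds to the one in \cite[Theorem B]{EHK}. For $\A=\C$, the description of $E_\wm$ by the invariant mean is classical; see \cite{BFK}.

Theorem A gives a criterion for each individual representation, and Theorem B determines the monoids for which splitting holds over all measure-preserving bases. We have not determined the monoids for which it holds over all recurrent bases. That class contains the reversible monoids. By Proposition \ref{p.lamp} it is strictly smaller than the class in Theorem B.

\end{document}
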